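\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\hfl}{h_{\mathrm{Fl}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entropies of random products of Dehn twists]{Entropies of random products of Dehn twists: generic equality and counting conjugacy classes}
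\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Floer-theoretic entropy of a compactly supported symplectic automorphism of a Weinstein manifold is at most its categorical entropy. S.~Lee proved this and asked how sharp it is. We show that equality is generic in every group generated by finitely many Dehn twists along Lagrangian spheres, when $2c_1=0$ and the dimension is at least four. A random product of $m$ twists has equal entropies with probability exponentially close to one. The common value, divided by $m$, converges almost surely to a Lyapunov exponent, which is positive as soon as two non-isomorphic spheres have non-zero Floer cohomology.

As an application, we bound from below the number of conjugacy classes of bounded positive entropy by a count of orbit points, in the spirit of Eskin and Mirzakhani.
\end{abstract}

\maketitle

\section{Introduction}

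The dynamics of a typical mapping class of a surface is well understood. A long random product of Dehn twists is pseudo-Anosov \cite{Riv,Mah}. Its stretch factor then governs both the growth of periodic points and the growth of intersection numbers of curves. The logarithm of the stretch factor obeys a law of large numbers \cite{Kar,DH}, and conjugacy classes with bounded stretch factor can be counted \cite{EM}.

For a symplectic automorphism $f$ in higher dimensions, the two growth rates become two different invariants. The \emph{Floer-theoretic entropy} $\hfl(f)$ measures the fixed-point Floer homology of the iterates of $f$ \cite{Sm12}. The \emph{categorical entropy} $\hcat(f)$ measures their action on the wrapped Fukaya category \cite{DHKK,BCJKL}. Lee \cite{Lee} proved that
\begin{equation}\label{eq lee}
\hfl(f)\le\hcat(f)
\end{equation}
on Weinstein manifolds, and asked how sharp this is. He obtained equality for automorphisms of Penner type on plumbings. These are special words in a special configuration of spheres, and both entropies can be read from a non-negative matrix.

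This article treats arbitrary configurations and typical words. Throughout, $W$ is a Weinstein manifold of finite type and dimension $2n\ge4$ with $2c_1(W)=0$, and coefficients are in $\mathbb F_2$. We write $\Symp(W)$ for the group of compactly supported symplectic automorphisms. Two Lagrangian spheres \emph{cross} if their Floer cohomology is non-zero and they are not isomorphic up to shift in the Fukaya category.

Let $F$ be a finite set of Lagrangian spheres, and let $\Gamma\subset\pi_0\Symp(W)$ be generated by the Dehn twists $\tau_S$, $S\in F$. Call a subgroup of $\Gamma$ \emph{ample} if it contains a non-zero power of each $\tau_S$. The group $\Gamma$ is ample. For even $n$ so is its smoothly trivial subgroup, because Dehn twists then have finite smooth order \cite{KRW}.

\begin{thm}\label{thm main}
Let $\mu$ be a finitely supported probability measure on $\Gamma$ whose support generates, as a semigroup, an ample subgroup. Let $w_m=g_1\cdots g_m$, where the $g_k$ are independent with law $\mu$.
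\begin{enumerate}
\item There are $c,C>0$ such that $\hfl(w_m)=\hcat(w_m)$ with probability at least $1-Ce^{-cm}$.
\item There is a constant $\Lambda$ such that, almost surely,
\[\lim_{m\to\infty}\frac{\hfl(w_m)}{m}=\lim_{m\to\infty}\frac{\hcat(w_m)}{m}=\lim_{m\to\infty}\frac1m\log\sum_{S,S'\in F}\dim\HF^*(S,w_mS')=\Lambda .\]
\item $\Lambda>0$ if and only if two members of $F$ cross.
\end{enumerate}
\end{thm}

Nothing is assumed about the intersections of the spheres, the $A_\infty$-structure on their Floer cohomology, or the relations in $\Gamma$.

\begin{proof}[Proof sketch]
We define a number $d_S(X,Y)$ that records how often a sphere $Y$ winds around $S$ relative to a sphere $X$. It is read off from the Floer product alone. If $g^{-1}S$ and $gS$ differ by enough winding around $S$, the Cardy relation embeds $\HF^*(S,gS)$ in the fixed-point Floer homology of $g$. When this happens along a generating set of spheres, it reverses \eqref{eq lee}. The winding numbers also give an action of $\Gamma$ on a quasi-tree, in which every loxodromic element has a power of this kind. Random elements are loxodromic.
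\end{proof}

The method also applies to mapping classes that need not be products of twists. If $f\in\Symp(W)$ and $fS$ crosses $S$, then $\hfl(\tau_S^kf)>0$ for all $k$ outside an interval of $39$ integers (Corollary \ref{cor fathi}). This is an analogue of a theorem of Fathi \cite{Fat}.

Our second result concerns counting. For $g\in\Gamma$, let $|g|$ be the least $R$ such that every $gS$, $S\in F$, is an iterated cone of at most $R$ shifted members of $F$. Let $\cZ\subset\Gamma$ consist of the elements fixing each member of $F$ up to isomorphism and shift. This subgroup can be infinite, as for the boundary twist of an $A_2$-chain, and we do not want it to inflate the count. So we call $f,f'\in\Gamma$ \emph{equivalent} if $fz$ and $f'z'$ are conjugate in the whole group $\pi_0\Symp(W)$ for some $z,z'\in\cZ$.

\begin{thm}\label{thm count}
Suppose that $F$ has at least two members and is connected under crossing. Let $\Gamma'\subset\Gamma$ be ample, and let $M(R)\le\infty$ be the number of cosets $g\cZ$ with $g\in\Gamma'$ and $|g|\le R$. There are $c>0$ and $\delta>1$ with the following properties.
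\begin{enumerate}
\item For $H\ge1$, the group $\Gamma'$ contains at least $cH^{-2}M(ce^H)$ pairwise inequivalent elements $f$ with $0<\hfl(f)=\hcat(f)\le H$.
\item $M(R)\ge cR^\delta$ for $R\ge1$.
\end{enumerate}
\end{thm}

Thus conjugacy classes grow at least as fast as orbit points, up to a polynomial factor in $H$. Remark \ref{rmk upper} gives a complementary upper bound.

The closest earlier results, and the sources of the ideas we borrow, are as follows.
\begin{itemize}
\item Lee \cite{Lee} found on the order of $e^H$ conjugacy classes from two spheres meeting transversally at one point. His count is valid in Liouville manifolds of dimension at least six, with no condition on $c_1$. Positive entropy for particular products of twists is also studied in \cite{BCJKL,KK,GWX}.
\item Kikuta and Ouchi \cite{KO} asked the algebraic version of Lee's question. Smith \cite{Sm18} proposed studying random walks on symplectic mapping class groups.
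\item Keating \cite{Kea} and Barbacovi--Kikuta \cite{BK} bounded the effect of a twist on Floer ranks, and used this to find free subgroups. Lemma \ref{lem d}(2) is a version of their inequality that is linear in the winding.
\item Our $d_S$ imitates the annular projections of Masur and Minsky \cite{MM}. Lemma \ref{lem d}(3) is the analogue of Behrstock's inequality \cite{Beh}, and the chain arguments follow a pattern that is standard for surfaces. The quasi-tree is a projection complex \cite{BBF,BBFS}.
\end{itemize}
We do not claim equality in \eqref{eq lee} for every element of $\Gamma$, nor an asymptotic formula for the number of classes.

\section{Setting, notation, and preliminaries}

\subsection{Symplectic topological background}
Since $H^1_c(W)=0$, every element of $\Symp(W)$ is exact and can be graded. Lagrangian spheres are exact and can be graded as well. From now on a \emph{sphere} is a Lagrangian sphere up to isomorphism and shift in the $\mathbb Z$-graded Fukaya category. Gradings are chosen when degrees matter. We write
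\[\Hom^*(X,Y)=\HF^*(X,Y),\qquad i(X,Y)=\dim\Hom^*(X,Y),\]
and call $X,Y$ \emph{orthogonal} if $i(X,Y)=0$. Two spheres are equal, orthogonal, or crossing. We use the following standard facts \cite{Se03,Se08}.
\begin{enumerate}
\item[(i)] $\Hom^*(X,X)=H^*(S^n)$. Let $\tr$ be the projection to degree $n$. Then $\tr(xy)=\tr(yx)$ is a perfect pairing between $\Hom^*(X,Y)$ and $\Hom^*(Y,X)$.
\item[(ii)] There is an exact triangle
\begin{equation}\label{eq triangle}
\Hom^*(S,Y)\otimes S\longrightarrow Y\longrightarrow\tau_SY\stackrel{\xi}{\longrightarrow}\Hom^*(S,Y)\otimes S[1],
\end{equation}
whose first map is evaluation, and $\tau_SS\cong S[1-n]$. The triangle also holds for objects $Y$ of the wrapped Fukaya category; see \cite{MW,BCJKL}.
\item[(iii)] Mapping classes act by exact autoequivalences, up to shift. Hence $g\tau_SY=\tau_{gS}\,gY$ for spheres $S,Y$.
\end{enumerate}

\subsection{Floer-theoretic entropy}
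Let $\HF_{\rm fix}(f)$ be fixed-point Floer homology, defined with a Hamiltonian of small slope at infinity as in \cite{KK}. The number
\[\hfl(f)=\limsup_{m\to\infty}\tfrac1m\log\max\{1,\dim\HF_{\rm fix}(f^m)\}\]
depends only on the conjugacy class of $f$ in $\pi_0\Symp(W)$. The next lemma is the Cardy relation (compare \cite{Abo}) for the open-closed maps of an automorphism (compare \cite{Se14}). We need it only in cohomology.

\begin{lem}\label{lem cardy}
Let $g\in\Symp(W)$ and let $S,X$ be spheres. Let $(x_\alpha)$ be a basis of $\Hom^*(S,X)$, with dual basis $(x_\alpha^\vee)$ of $\Hom^*(X,S)$. The rank of
\[\Hom^*(S,gS)\to\Hom^*(X,gX),\qquad y\mapsto\sum_\alpha g(x_\alpha)\circ y\circ x_\alpha^\vee\]
is at most $\dim\HF_{\rm fix}(g)$ and at most $\dim\HF_{\rm fix}(g^{-1})$.
\end{lem}
\begin{proof}
Take the flat $W$-bundle with monodromy $g$ over an annulus, and remove one point from each boundary circle. Impose the boundary condition $S$ on the first circle and $X$ on the second. The first puncture is an input labelled $(S,gS)$, and the second is an output labelled $(X,gX)$.

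Use an inhomogeneous term $\mathsf H\otimes\beta$, together with compactly supported perturbations. Here $\mathsf H$ has small slope at infinity and vanishes near $S$, $X$ and the support of $g$. The form $\beta$ is closed, has period one, and vanishes near the punctures. Exactness excludes bubbling, and the maximum principle applies because $d\beta=0$. Counting sections gives a map on cohomology. It is independent of the conformal structure, of the perturbations, and of rescaling $\mathsf H$ to zero, and it obeys the usual gluing rules \cite{Se03,Se08}.

Stretching along the core circle factors this map through fixed-point Floer homology. Alternatively, stretch along two arcs that join the boundary circles and separate the punctures. This gives two discs with three punctures each. By duality, the first sends $y$ to $\sum_\alpha(y\circ x_\alpha^\vee)\otimes x_\alpha$. The second multiplies the two factors, after $x_\alpha$ has been carried across the monodromy. This is the stated formula.

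The argument works for both signs of the slope. Reversing that sign and inverting $g$ dualizes fixed-point Floer homology, so both bounds follow.
\end{proof}

\subsection{Categorical entropy}
Let $\mathsf G$ be a generator of the wrapped Fukaya category. Then $\hcat(f)$ is the exponential growth rate of the least number of shifted copies of $\mathsf G$ needed to build, by cones, an object with $f^m\mathsf G$ as a summand. Inequality \eqref{eq lee} is \cite[Theorem 1.1]{Lee}.

For $g\in\Gamma$ put $\|g\|=\sum_{S,S'\in F}i(S,gS')$. The letter $C$ will denote constants that depend only on data already fixed. The definitions and (i) give
\begin{equation}\label{eq norms}
|gg'|\le|g|\,|g'|,\qquad 1\le\|g\|=\|g^{-1}\|\le C|g|,\qquad\|gg'\|\le C\|g\|\,|g'|.
\end{equation}
By \eqref{eq triangle}, $\tau_S^{\pm1}Y$ is built from $Y$ and $i(S,Y)$ shifted copies of $S$. So, for $g$ in a fixed finite subset of $\Gamma$, the object $gY$ is built from $Y$ and at most $C\sum_{S\in F}i(S,Y)$ shifted members of $F$. For $g_1,\dots,g_m$ in that subset, it follows that
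\begin{equation}\label{eq sum}
|g_m\cdots g_1|\le C\sum_{k=0}^{m-1}\|g_k\cdots g_1\|.
\end{equation}

\begin{lem}\label{lem upper}
For $f\in\Gamma$ let $\lambda(f)=\limsup\frac1m\log\|f^m\|$. Then
\[\hcat(f)\le\lambda(f)=\lim_{m\to\infty}\tfrac1m\log|f^{\pm m}|\le\log|f^{\pm1}|.\]
In particular $\lambda(f^r)=r\lambda(f)$ for $r\ge1$.
\end{lem}
\begin{proof}
The last two relations follow from \eqref{eq norms} and \eqref{eq sum}. The object $f^m\mathsf G$ is built from $\mathsf G$ and at most
\[C\sum_{k<m}\sum_{S\in F}i(f^{-k}S,\mathsf G)\le C'\sum_{k<m}|f^{-k}|\]
shifted members of $F$. Each member of $F$ is built from finitely many copies of $\mathsf G$. This proves the first inequality.
\end{proof}

Let $E$ be a connected component of $F$ under crossing. Twists along $F\setminus E$ fix every object built from $E$. We can therefore define $\|g\|_E$, $|g|_E$ and $\lambda_E(g)$ for $g\in\Gamma$, using only $E$. They satisfy the relations above, apart from the bound on $\hcat$. Moreover
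\begin{equation}\label{eq comp}
\|g\|=\sum_E\|g\|_E,\qquad\lambda(g)=\max_E\lambda_E(g),
\end{equation}
and $\|g\|_E=2$ when $E$ has one member.

\subsection{Projection complexes and random walks}
Let a group $G$ act on a family $\cY$ of metric spaces, with equivariant projections $\pi_\bY(\bX)\subset\bY$ for $\bX\ne\bY$. Put $d_\bY(\bX,\bZ)=\operatorname{diam}(\pi_\bY(\bX)\cup\pi_\bY(\bZ))$. The projection axioms with constant $\theta$ require, for distinct $\bX,\bY,\bZ$:
\begin{enumerate}
\item[(P0)] $d_\bY(\bX,\bX)\le\theta$;
\item[(P1)] if $d_\bY(\bX,\bZ)>\theta$, then $d_\bX(\bY,\bZ)\le\theta$;
\item[(P2)] for given $\bX,\bZ$, only finitely many $\bY$ have $d_\bY(\bX,\bZ)>\theta$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 4.1 and Sections 2--3]{BBFS}}]\label{thm bbfs}
Under these axioms there are $G$-invariant symmetric functions $d'_\bY$ that satisfy the triangle inequality and $|d'_\bY-d_\bY|\le2\theta$. There is also a connected graph $\cT$ with vertex set $\cY$, quasi-isometric to a tree, on which $G$ acts. With $\cY(\bX,\bZ)=\{\bY:d'_\bY(\bX,\bZ)>33\theta\}$, the following hold.
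\begin{enumerate}
\item[(a)] $\dist(\bX,\bZ)-1\le\#\cY(\bX,\bZ)\le2\,\dist(\bX,\bZ)$.
\item[(b)] The set $\cY(\bX,\bZ)\cup\{\bX,\bZ\}$ has a $G$-equivariant total order from $\bX$ to $\bZ$, which makes it a uniformly quasi-geodesic path. If $\bY_0<\bY_1<\bY_2$, then $d'_{\bY_1}(\bY_0,\bY_2)=d'_{\bY_1}(\bX,\bZ)$.
\item[(c)] If a path from $\bX$ to $\bZ$ stays at distance at least $3$ from $\bY$, then $d'_\bY(\bX,\bZ)\le11\theta$.
\item[(d)] If consecutive terms of $\bY_0,\dots,\bY_k$ are distinct and $\bY_j\in\cY(\bY_{j-1},\bY_{j+1})$ for $0<j<k$, then $\bY_1<\dots<\bY_{k-1}$ in $\cY(\bY_0,\bY_k)$.
\end{enumerate}
\end{thm}

Let $\ell(g)=\lim\frac1m\dist(x,g^mx)$. An isometry $g$ is \emph{loxodromic} if $\ell(g)>0$.

\begin{thm}\label{thm walk}
Let a countable group act on a countable hyperbolic graph. Let $\mu$ be finitely supported, and suppose its support generates, as a semigroup, a group with two independent loxodromic elements.
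\begin{enumerate}
\item \cite[Theorems 1.2 and 1.4]{MT} Almost surely $\frac1m\dist(x,w_mx)$ tends to a constant $L>0$. The probability that $w_m$ is not loxodromic decays exponentially.
\item \cite{DH,BCK} Almost surely $\frac1m\ell(w_m)\to L$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm main}}

The proof has four steps.
\begin{itemize}
\item Section \ref{step1} defines the winding numbers $d_S$.
\item Section \ref{step2} turns large winding into a lower bound for $\hfl$.
\item Section \ref{step3} builds the quasi-tree and proves equality of the entropies for loxodromic elements.
\item Section \ref{step4} treats random products.
\end{itemize}

\subsection{The first step}\label{step1}
Fix a sphere $S$, and write $\tau=\tau_S$ and $V_X=\Hom^*(S,X)$. In this subsection $X,Y,Z$ are spheres crossing $S$. Let
\[R(X,Y)\subset\Hom(V_X,V_Y)\]
be the space of linear maps given by composition with elements of $\Hom^*(X,Y)$. Call it \emph{full} if it is all of $\Hom(V_X,V_Y)$. We have $R(Y,Z)R(X,Y)\subset R(X,Z)$. Since $\tau$ fixes $S$, it identifies $R(X,Y)$ with $R(\tau X,\tau Y)$.

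Put $a=i(S,X)$ and $b=i(S,Y)$. By duality, the composition map
\[\kappa:V_Y\otimes\Hom^*(X,S)\to\Hom^*(X,Y)\]
has domain $\Hom(V_X,V_Y)$.

\begin{lem}\label{lem basic}
\begin{enumerate}
\item The rank of $\kappa$ is $\dim R(Y,X)$.
\item There is an isomorphism $V_{\tau Y}\to V_Y$ of degree $1-n$ that identifies $R(X,\tau Y)$ with $\ker\kappa$. There is a degree-preserving exact sequence
\[0\to\operatorname{im}\kappa\to\Hom^*(X,Y)\to\Hom^*(X,\tau Y)\to R(X,\tau Y)\to0 .\]
\end{enumerate}
\end{lem}
\begin{proof}
Under the duality (i), the transpose of $\kappa$ is the map $\Hom^*(Y,X)\to\Hom(V_Y,V_X)$. This proves (1).

Apply $\Hom^*(S,-)$ to \eqref{eq triangle}. The map $V_Y\otimes\Hom^*(S,S)\to V_Y$ is onto, so $\xi$ identifies $V_{\tau Y}$ with its kernel. On that kernel $1\otimes\tr$ is a bijection onto $V_Y$. Let $\iota:V_{\tau Y}\to V_Y$ be the composite.

For $y\in\Hom^*(X,\tau Y)$ write $\xi y=\sum v_\alpha\otimes x_\alpha$. Then $\iota(yx)=\sum\tr(x_\alpha x)v_\alpha$ for $x\in V_X$. So $\iota$ identifies the action of $y$ on $V_X$ with $\xi y$. Now (2) is the long exact sequence obtained by applying $\Hom^*(X,-)$ to \eqref{eq triangle}.
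\end{proof}

Taking dimensions gives
\begin{align}
\dim R(X,\tau Y)+\dim R(Y,X)&=ab,\label{eq dual}\\
i(X,\tau Y)-i(X,Y)&=2\dim R(X,\tau Y)-ab.\label{eq slope}
\end{align}
The lemma also shows that the degrees occurring in $R(X,\tau^mY)$ lie in $m(n-1)+\Delta$. Here $\Delta$ is the finite set of degrees occurring in $\Hom(V_X,V_Y)$.

\begin{lem}\label{lem self}
$R(X,\tau^mX)$ is full for every $m\ge2$.
\end{lem}
\begin{proof}
Take $Y=X$. If a composite $X\to S[j]\to X$ were the identity, then $X$ would be a summand of $S[j]$, and so $X=S$. Hence $\kappa$ takes values in degree $n$, and it is the trace on $\Hom(V_X,V_X)$. So each $R(\tau^kX,\tau^{k+1}X)$ consists of the traceless $a\times a$ matrices. If $a\ge2$, products of $m\ge2$ traceless matrices span all matrices.

Suppose $a=1$, and let $P=\{m:R(X,\tau^mX)\ne0\}$. This set is closed under addition. By \eqref{eq dual}, $m\in P$ if and only if $1-m\notin P$. It suffices to show $-2\notin P$, for then $-1\notin P$, and so $2,3\in P$.

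The space $R(X,\tau^{-2}X)$ can be non-zero only in degree $2-2n$. In the chain of maps
\[\Hom^*(X,\tau^{-2}X)\to\Hom^*(X,\tau^{-1}X)\to\Hom^*(X,X),\]
Lemma \ref{lem basic} shows that the two kernels lie in degrees $2-n$ and $1$. So $\Hom^*(X,\tau^{-2}X)$ lies in degrees $2-n,1,0,n$. None of these equals $2-2n$, because $n\ge2$.
\end{proof}

\begin{lem}\label{lem t}
The number $t(X,Y)=\min\{m:R(X,\tau^mY)\ne0\}$ is a well-defined integer, with the following properties.
\begin{enumerate}
\item $R(X,\tau^mY)$ is full for $m\ge t(X,Y)+4$.
\item $t(X,X)=0$, $t(X,\tau Y)=t(X,Y)-1$ and $t(\tau X,Y)=t(X,Y)+1$.
\item $t(X,Z)\le t(X,Y)+t(Y,Z)+2$ and $|t(X,Y)+t(Y,X)|\le2$.
\item $i(X,Y)\ge(t(X,Y)-1)ab$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $R(X,\tau^kY)\ne0$ and $m\ge k+4$. Compose with the full spaces $R(\tau^{-2}X,X)$ and $R(\tau^kY,\tau^{m-2}Y)$. This shows that $R(\tau^{-2}X,\tau^{m-2}Y)$, and hence $R(X,\tau^mY)$, is full.

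So if the minimum does not exist, the spaces $R(X,\tau^mY)$ are all zero or all full. By \eqref{eq slope}, $i(X,\tau^mY)$ is then a non-constant affine function of $m\in\mathbb Z$. This is impossible for a non-negative function. Thus $t$ is defined and (1) holds.

The space $R(X,X)$ contains the identity. Lemma \ref{lem self} and \eqref{eq dual} give $R(X,\tau^mX)=0$ for $m<0$. This proves $t(X,X)=0$, and the rest of (2) is clear.

Put $t=t(X,Y)$ and $t'=t(Y,Z)$. The product of the non-zero space $R(X,\tau^tY)$, the full space $R(\tau^tY,\tau^{t+2}Y)$ and the non-zero space $R(\tau^{t+2}Y,\tau^{t+t'+2}Z)$ is non-zero. This gives the first inequality in (3). Taking $Z=X$ gives $t+t(Y,X)\ge-2$. Since $R(X,\tau^{t-1}Y)=0$, equation \eqref{eq dual} shows that $R(\tau^{t-2}Y,X)$ is full, so $t(Y,X)\le2-t$.

Finally, if $t\ge1$, then \eqref{eq slope} gives $i(X,Y)=i(X,\tau^{t-1}Y)+(t-1)ab$. This proves (4).
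\end{proof}

\begin{definition}
The \emph{winding number} of $X$ and $Y$ around $S$ is
\[d_S(X,Y)=2+\max\{t(X,Y),t(Y,X)\}.\]
\end{definition}

\begin{lem}\label{lem d}
\begin{enumerate}
\item $d_S$ is positive and symmetric, and satisfies the triangle inequality. Also $d_S(X,\tau_S^mX)=|m|+2$, and $d_{gS}(gX,gY)=d_S(X,Y)$ for $g\in\Symp(W)$.
\item $i(X,Y)\ge(d_S(X,Y)-3)\,i(X,S)\,i(S,Y)$.
\item If $d_S(X,Y)\ge5$, then $X$ crosses $Y$ and $d_X(S,Y)\le3$.
\item If $T$ is orthogonal to $S$, then $d_S(X,\tau_T^mX)\le6$ for all $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem t}. In (3), we have $X\ne Y$ by (1), and $i(X,Y)\ge2i(S,Y)>0$ by (2). If $d_X(S,Y)\ge4$, then (2) would also give $i(S,Y)\ge i(X,Y)$, a contradiction.

For (4) we may assume that $m\ge0$ and that $T$ crosses $X$. Put $Y_m=\tau_T^mX$ and $t_m=t(X,Y_m)$. The canonical map $X\to Y_m$ induces a graded isomorphism $V_X\to V_{Y_m}$, so $t_m\le0$.

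Apply Lemma \ref{lem basic} with $T$ in place of $S$. It shows that the degrees occurring in $\Hom^*(X,Y_m)$ are bounded below independently of $m$.

Now suppose $t_m\le-4$. The space $R(X,\tau^jY_m)$ is full for $j\ge t_m+4$. So $\Hom^*(X,\tau^{t_m+4}Y_m)$ has a non-zero element of degree $(t_m+4)(n-1)+O(1)$, with an error independent of $m$. By Lemma \ref{lem basic}(2), this space injects into $\Hom^*(X,Y_m)$. Hence $t_m$ is bounded below independently of $m$.

Lemma \ref{lem t}(3) gives $t_{km}\le k(t_m+2)$ for all $k\ge1$. Therefore $t_m\ge-2$, and then $t(Y_m,X)\le4$.
\end{proof}

\subsection{The second step}\label{step2}

\begin{prop}\label{prop fix}
Let $g\in\Symp(W)$. If $gS$ crosses $S$ and $d_S(g^{-1}S,gS)\ge15$, then $\dim\HF_{\rm fix}(g)\ge i(S,gS)$.
\end{prop}
\begin{proof}
Put $P=g^{-1}S$ and $Q=gS$. Lemma \ref{lem cardy} bounds the ranks for both $g$ and $g^{-1}$, so after inverting $g$ we may assume $t(P,Q)\ge13$. Then $t(Q,P)\le-11$.

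Let $X=\tau_S^{-4}P$. Since $t(X,P)=-4$, the space $R(X,P)$ is full. By Lemma \ref{lem basic}(1), the product $\Hom^*(S,X)\otimes\Hom^*(P,S)\to\Hom^*(P,X)$ is injective. Applying $g$, we find that
\begin{equation}\label{eq inj1}
\Hom^*(gS,gX)\otimes\Hom^*(S,gS)\to\Hom^*(S,gX)\quad\text{is injective.}
\end{equation}
Next, $d_Q(S,gX)=d_S(P,X)=6$. By Lemma \ref{lem d}(3), $gX$ crosses $S$ and $t(gX,Q)\le1$. Hence
\[t(gX,X)\le t(gX,Q)+t(Q,X)+2\le1+(-11+4)+2=-4 .\]
So $R(gX,X)$ is full, and
\begin{equation}\label{eq inj2}
\Hom^*(S,gX)\otimes\Hom^*(X,S)\to\Hom^*(X,gX)\quad\text{is injective.}
\end{equation}
If $0\ne y\in\Hom^*(S,gS)$, then $\sum_\alpha(g(x_\alpha)\circ y)\otimes x_\alpha^\vee\ne0$ by \eqref{eq inj1}. By \eqref{eq inj2}, the map of Lemma \ref{lem cardy} is therefore injective.
\end{proof}

To apply this to all powers of $g$ we use chains.

\begin{definition}
A \emph{chain} is a sequence of spheres $(Z_j)$ in which consecutive terms cross and $D_j:=d_{Z_j}(Z_{j-1},Z_{j+1})\ge11$ at every interior index. A sphere $U$ crossing $Z_j$ is \emph{behind} $Z_j$ if $d_{Z_j}(U,Z_{j-1})\le3$. It is \emph{ahead} of $Z_j$ if $d_{Z_j}(U,Z_{j+1})\le3$.
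\end{definition}

\begin{lem}\label{lem chain}
\begin{enumerate}
\item A sphere behind $Z_j$ is behind all later terms, and a sphere ahead of $Z_j$ is ahead of all earlier terms. In particular the terms of a chain cross pairwise.
\item A sphere crossing $Z_j$ is behind $Z_{j+1}$ or ahead of $Z_{j-1}$.
\item If $U$ is behind $Z_j$ and $U'$ is ahead of $Z_j$, then $|d_{Z_j}(U,U')-D_j|\le6$ and $i(U,U')\ge2\,i(U,Z_j)\,i(Z_j,U')$.
\item If $U$ is behind $Z_j$ and $U'$ is ahead of $Z_k$, with $j\le k$, then $i(U,U')\ge2^{k-j+1}$. No sphere is behind all terms, or ahead of all terms, of a bi-infinite chain.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem d}(3), if $d_{Z_j}(U,Z_{j+1})\ge5$ then $U$ is behind $Z_{j+1}$. The same holds in the other direction. Together with the triangle inequality, this gives (1) and (2). Part (3) follows from the triangle inequality and Lemma \ref{lem d}(2). Part (4) follows from (3) by induction, and from the finiteness of $i$.
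\end{proof}

\begin{prop}\label{prop growth}
Let $g\in\Symp(W)$. Suppose that $gS$ crosses $S$ and $d_S(g^{-1}S,gS)\ge21$. Put $u_m=i(S,g^mS)$. Then
\[\hfl(g)\ge\lim_{m\to\infty}\tfrac1m\log u_m\ge\log(2u_1)>0 .\]
\end{prop}
\begin{proof}
The sequence $(g^kS)$ is a chain. Lemma \ref{lem chain}(3) gives $u_{m+m'}\ge2u_mu_{m'}$, so the limit exists and is at least $\log(2u_1)$. It also gives $d_S(g^{-m}S,g^mS)\ge15$. Apply Proposition \ref{prop fix} to $g^m$.
\end{proof}

\begin{cor}\label{cor fathi}
If $f\in\Symp(W)$ and $fS$ crosses $S$, then $\hfl(\tau_S^kf)>0$ for all $k$ outside an interval of at most $39$ integers.
\end{cor}
\begin{proof}
Put $t=t(f^{-1}S,fS)$ and $t'=t(fS,f^{-1}S)$. For $g=\tau_S^kf$ we have $d_S(g^{-1}S,gS)=2+\max\{t-k,t'+k\}$. This is at least $21$ unless $t-18\le k\le18-t'$, and $t+t'\ge-2$.
\end{proof}

\subsection{The third step}\label{step3}
Fix an ample subgroup $\Gamma'$ and a component $E$ of $F$ with at least two members. Let $\Omega$ be the set of all spheres in $W$ that cross some member of $E$. Then $E\subset\Omega$, and every sphere outside $\Omega$ is orthogonal to $E$. It follows that $\Gamma$ preserves $\Omega$. Let $G$ be any subgroup of $\pi_0\Symp(W)$ that contains $\Gamma$ and preserves $\Omega$.

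Choose a sequence $(s_j)_{j\in\mathbb Z}$ in $E$, of period $p\ge3$, that visits every member and in which consecutive terms cross. Choose positive exponents $N_j$ of period $p$, with $\tau_{s_j}^{N_j}\in\Gamma'$. Define
\[\gamma_0=1,\qquad\gamma_j=\gamma_{j-1}\tau_{s_j}^{N_j},\qquad A_j=\gamma_js_j=\gamma_{j-1}s_j,\qquad\varphi=\gamma_p\in\Gamma'.\]
Then $\varphi A_j=A_{j+p}$. Put
\[q=p+2,\qquad K=3+\max_{S,S'\in E}i(S,S'),\qquad C_0=(q+1)(K+6)+6 .\]
By Lemma \ref{lem d}(2), two members of one set $\gamma_jE$ have winding at most $K$ around any sphere that crosses both. Hence
\[D_j=d_{A_j}(A_{j-1},A_{j+1})=d_{s_j}(s_{j-1},\tau_{s_j}^{N_j}s_{j+1})\]
differs from $N_j$ by at most $K+2$. Since $C_0$ does not depend on the exponents, we can choose them so that
\begin{equation}\label{eq D}
D_j>C_0+6,\qquad|D_j-D_k|>12\quad\text{when }j\not\equiv k\pmod p.
\end{equation}
Thus $\bA=(A_j)$ is a chain. A \emph{window} is a set of $p$ consecutive terms.

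\begin{lem}\label{lem window}
\begin{enumerate}
\item Every member of $E$ is an iterated cone of shifted members of any given window.
\item A mapping class that fixes each sphere of a window fixes each sphere of $\Gamma E$.
\item For $U\in\Omega$ there is a largest index $\pi(U)$ such that $U$ is ahead of $A_{\pi(U)}$. Moreover $U$ is behind $A_k$ for all $k\ge\pi(U)+q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be a set of spheres that contains $A_{j+1},\dots,A_{j+p}$ and is closed under $(U,U')\mapsto\tau_U^{\pm1}U'$. We have
\[A_{j+l}=\tau_{\gamma_js_{j+1}}^{N_{j+1}}\cdots\tau_{\gamma_js_{j+l-1}}^{N_{j+l-1}}(\gamma_js_{j+l}).\]
By induction on $l$, the set $\Sigma$ contains $\gamma_jE$, and so it contains $\Gamma E$.

Three kinds of sets are closed under these operations: the spheres in a triangulated subcategory, the spheres fixed by a mapping class, and the spheres orthogonal to a given one. The first two give (1) and (2). The third shows that every $U\in\Omega$ crosses some member of each window.

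By Lemma \ref{lem chain}(1), (2) and (4), $U$ is then ahead of some term but not of all terms, so $\pi(U)$ exists. Choose $A_j$ crossing $U$ with $\pi(U)+2\le j\le\pi(U)+p+1$. Since $U$ is not ahead of $A_{j-1}$, it is behind $A_{j+1}$.
\end{proof}

The next lemma says that the terms of $\bA$ wind only around each other.

\begin{lem}\label{lem ident}
If $U\in\Omega$ is not a term of $\bA$ and crosses $A_a$ and $A_b$, then $d_U(A_a,A_b)\le C_0$.
\end{lem}
\begin{proof}
Put $\pi=\pi(U)$. If $a<\pi$, then $d_{A_\pi}(A_a,U)\ge5$, so $d_U(A_a,A_\pi)\le3$. A similar bound holds if $a>\pi+q$. At a total cost of $6$ we may therefore assume that $a,b\in[\pi,\pi+q]$.

Each set $\gamma_jE$ has members crossing $U$, and these have mutual winding at most $K$ around $U$. We have $\gamma_jE=\tau_{A_j}^{N_j}\gamma_{j-1}E$. If $U$ crosses $A_j$, then $A_j$ is a member of both sets that crosses $U$. Otherwise $U$ is orthogonal to $A_j$, and Lemma \ref{lem d}(4) gives a member of each set with mutual winding at most $6$. Summing over at most $q+1$ consecutive sets proves the bound.
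\end{proof}

\begin{lem}\label{lem overlap}
Let $g\in G$. If $\pi$ takes two values on $g\bA$ that differ by at least $q+p$, then $g\varphi^e$ fixes every sphere of $\Gamma E$ for some $e\in\mathbb Z$.
\end{lem}
\begin{proof}
Write $B_k=gA_k$. There are $a,b$ and a window of $\bA$ such that $B_a$ is behind, and $B_b$ is ahead of, each $A_j$ in the window. For these $j$,
\[|d_{A_j}(B_a,B_b)-D_j|\le6 .\]
By \eqref{eq D} and Lemma \ref{lem ident}, applied to $g\bA$, we have $A_j=B_{k(j)}$ for some $k(j)$. This index lies strictly between $a$ and $b$, since otherwise the winding would be at most $6$. So the winding is also within $6$ of $D_{k(j)}$, and \eqref{eq D} gives $k(j)\equiv j\pmod p$.

The spheres $A_j$ and $A_{j+1}$ both lie in $\gamma_jE$, so their winding around any sphere is at most $K$. Hence no term of $g\bA$ lies strictly between them, and $k(j+1)-k(j)=\pm1$. As $p\ge3$, the sign is $+$. So $k(j)=j+ep$ for a fixed $e$, and $g\varphi^e$ fixes the window. Apply Lemma \ref{lem window}(2).
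\end{proof}

Let $\cY$ be the set of translates $g\bA$, $g\in G$, regarded as sets of spheres. We call them \emph{axes}. By Lemma \ref{lem overlap}, the stabilizer of $\bA$ acts on it by translations by multiples of $p$. So each axis $\bY=(Y_j)$ is a copy of $\mathbb Z$, with an equivariant projection $\pi_\bY:\Omega\to\bY$. For $\bX\ne\bY$ the set $\pi_\bY(\bX)$ has diameter less than $q+p$.

Say that $Y_j$ \emph{separates} $\bX$ from $\bZ$ if all spheres of one of these axes are behind $Y_j$ and all spheres of the other are ahead of it. Put $\theta_1=3q+2p$ and $\theta=10\theta_1$.

\begin{prop}\label{prop axioms}
The projection axioms hold with constant $\theta$. Moreover, for crossing spheres $U\in\bX$ and $U'\in\bZ$,
\begin{equation}\label{eq log}
\#\{\bY:d_\bY(\bX,\bZ)>\theta\}\le\log_2i(U,U').
\end{equation}
If the set on the left is non-empty, then every $U\in\bX$ crosses every $U'\in\bZ$.
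\end{prop}
\begin{proof}
Axiom (P0) has been shown. Suppose $d_\bY(\bX,\bZ)>\theta_1$. By Lemma \ref{lem window}(3), some $S\in\bY$ separates $\bX$ from $\bZ$. Fix $U'\in\bZ$. Every $X_k\in\bX$ has $d_S(X_k,U')\ge5$, so $X_k$ crosses $U'$ and $d_{X_k}(S,U')\le3$. Thus $S$ and $U'$ are never on opposite sides of a term of $\bX$, and their projections to $\bX$ are less than $q$ apart. This gives $d_\bX(\bY,\bZ)\le\theta_1$. So (P1) holds, even with constant $\theta_1$, and the last assertion is proved.

For each $\bY$ in the set in \eqref{eq log}, choose $S_\bY\in\bY$ midway between $\pi_\bY(\bX)$ and $\pi_\bY(\bZ)$. It is at distance at least $4\theta_1$ from both.

Let $\bY\ne\bY'$ be in this set. One of $d_\bY(\bX,\bY')$ and $d_\bY(\bY',\bZ)$ exceeds $\theta_1$. By (P1), $\pi_{\bY'}(\bY)$ is within $\theta_1$ of $\pi_{\bY'}(\bX)$ or of $\pi_{\bY'}(\bZ)$. So $S=S_\bY$ is behind or ahead of $S'=S_{\bY'}$, and in particular crosses it.

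Both $d_S(U,U')$ and $d_{S'}(U,U')$ are at least $11$. If $d_S(U,S')\ge5$, then $i(U,S')\ge2i(U,S)$. Otherwise $d_S(S',U')\ge5$, so $d_{S'}(S,U')\le3$ and $d_{S'}(U,S)\ge5$. In that case $i(U,S)\ge2i(U,S')$.

The numbers $i(U,S_\bY)$ therefore differ pairwise by a factor of at least two. They lie between $1$ and $i(U,U')/2$. This proves \eqref{eq log} and (P2).
\end{proof}

Theorem \ref{thm bbfs} now gives a quasi-tree $\cT$ with an action of $G$. Call an axis $\bY$ a \emph{gate} of $g\in G$ if $g\bY\ne\bY$ and $d_\bY(g^{-1}\bY,g\bY)>\theta$. In that case at least $2p+1$ consecutive terms of $\bY$ separate $g^{-1}\bY$ from $g\bY$.

\begin{prop}\label{prop gate}
Let $\bY$ be a gate of $g\in G$.
\begin{enumerate}
\item $\hfl(g)>0$, and $g$ fixes no sphere of $\Omega$.
\item If $g\in\Gamma$ and $\bY=\gamma\bA$ with $\gamma\in\Gamma$, then $\hfl(g)\ge\lambda_E(g)$.
\item If in addition $\gamma A_j$ separates $g^{-1}\bY$ from $g\bY$ for all $|j-j_0|\le p$, then
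\[\hfl(g)\ge\log\|\gamma^{-1}g\gamma\|_E-C,\]
where $C$ depends on $j_0$ but not on $g$ or $\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
List $2p+1$ consecutive separating terms as $Z_{-p},\dots,Z_p$, in the order running from $g^{-1}\bY$ towards $g\bY$. Concatenate the blocks $g^k(Z_{-p},\dots,Z_p)$ for $k\in\mathbb Z$. The two neighbours of $Z_j$ in this sequence are on opposite sides of $Z_j$ in $\bY$. By Lemma \ref{lem chain}(3) and \eqref{eq D}, the sequence is a chain. For the same reason $S=Z_0$ satisfies the hypothesis of Proposition \ref{prop growth}, so $\hfl(g)>0$.

A sphere of $\Omega$ crosses some $Z_j$, so it is behind or ahead of some term of this chain. If $g$ fixed it, it would be behind all terms or ahead of all terms. Lemma \ref{lem chain}(4) excludes this, and (1) follows.

For (2) and (3), conjugate so that $\gamma=1$. For $1\le a,b\le p$ and $m\ge1$, the spheres $S$, $Z_a$, $g^mZ_{-b}$, $g^mS$ occur in this order in the chain. Two applications of Lemma \ref{lem chain}(3) give
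\[i(Z_a,g^mZ_{-b})\le i(S,g^mS)=u_m .\]
Both $\{Z_1,\dots,Z_p\}$ and $\{Z_{-p},\dots,Z_{-1}\}$ are windows of $\bA$. By Lemma \ref{lem window}(1), $\|g^m\|_E\le Cu_m$, with $C$ depending only on these windows. Now (2) and (3) follow from Proposition \ref{prop growth}.
\end{proof}

Write $\cT_E$ for the quasi-tree obtained with $G=\Gamma$. The next result is the deterministic form of Theorem \ref{thm main}(1).

\begin{thm}\label{thm lox}
Suppose that $f\in\Gamma$ is loxodromic on $\cT_E$ for every component $E$ of $F$ with at least two members. Then $\hfl(f)=\hcat(f)=\lambda(f)$.
\end{thm}
\begin{proof}
Fix such an $E$. By Theorem \ref{thm bbfs}(b) and the stability of quasi-geodesics, for large $m$ there is $\bY\in\cY(f^{-m}\bA,f^m\bA)$ whose distance from $\bA$ is bounded independently of $m$. The geodesics from $f^{\pm m}\bA$ to $f^{\pm m}\bY$ have bounded length, and they are far from $\bY$ when $m$ is large. By Theorem \ref{thm bbfs}(c),
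\[d'_\bY(f^{-m}\bY,f^m\bY)>33\theta-22\theta .\]
So $\bY$ is a gate of $f^m$. Proposition \ref{prop gate}(2) gives $m\hfl(f)\ge\hfl(f^m)\ge m\lambda_E(f)$.

By \eqref{eq comp}, $\hfl(f)\ge\lambda(f)$. Lemma \ref{lem upper} and \eqref{eq lee} give $\lambda(f)\ge\hcat(f)\ge\hfl(f)$.
\end{proof}

\subsection{The fourth step}\label{step4}
Let $\Gamma'$ be the group generated by the support of $\mu$.

\begin{lem}\label{lem nonelem}
There is $\sigma\in\Gamma'$ with $\sigma\bA\ne\bA$. The group $\Gamma'$ contains two independent loxodromic elements of $\cT_E$.
\end{lem}
\begin{proof}
Take $\sigma=\tau_{s_0}^{N_0}$. It fixes $A_0=s_0$, and it moves $A_1$ by Lemma \ref{lem d}(1). It is therefore not a translation of $\bA$, so $\sigma\bA\ne\bA$.

Choose $r$ with $rp>35\theta$. The elements $\alpha=\varphi^r$ and $\beta=\sigma\varphi^r\sigma^{-1}$ fix the vertices $\bA$ and $\sigma\bA$ respectively. For $k\ne0$, both $d'_\bA(\sigma\bA,\alpha^k\sigma\bA)$ and $d'_{\sigma\bA}(\bA,\beta^k\bA)$ exceed $33\theta$. By Theorem \ref{thm bbfs}(d) and (a), the Bass--Serre tree of $\langle\alpha\rangle*\langle\beta\rangle$ embeds equivariantly and quasi-isometrically in $\cT_E$.
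\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Part (1) follows from Theorem \ref{thm lox}, Lemma \ref{lem nonelem} and Theorem \ref{thm walk}(1).

\smallskip
\emph{The Lyapunov exponent.} By Kingman's subadditive ergodic theorem, $\frac1m\log|w_m^{-1}|$ tends almost surely to a constant $\Lambda\ge0$. By \eqref{eq norms}, $\|w_m\|\le e^{\Lambda m+o(m)}$. We claim that
\begin{equation}\label{eq lyap}
\tfrac1m\log\|w_m\|\to\Lambda\quad\text{almost surely.}
\end{equation}
This is clear if $\Lambda=0$. Otherwise \eqref{eq sum} gives $k=k(m)<m$ with $\|w_k\|\ge e^{\Lambda m-o(m)}$. The upper bound forces $m-k=o(m)$. Since $\|w_k\|\le C^{m-k+1}\|w_m\|$, the claim follows.

Lemma \ref{lem upper} gives $\hcat(w_m)\le\log|w_m^{-1}|$. In view of \eqref{eq lee}, \eqref{eq comp} and \eqref{eq lyap}, part (2) follows once we prove the next statement. For each component $E$ with at least two members and each $0<\epsilon<\frac14$, almost surely
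\begin{equation}\label{eq goal}
\hfl(w_m)\ge\log\|w_m\|_E-C\epsilon m\quad\text{for all large }m,
\end{equation}
with $C$ independent of $\epsilon$. To prove it we find a gate of $w_m$ near the beginning of the word.

\smallskip
\emph{Times at which the walk passes through an axis.} Extend the increments to an independent sequence $(g_k)_{k\in\mathbb Z}$. Define $w_k$ for all $k$ by $w_0=1$ and $w_k=w_{k-1}g_k$. Put $x_k=w_k\bA\in\cT_E$.

Almost surely $x_k$ leaves every bounded set as $k\to\pm\infty$, and its steps are bounded. By Theorem \ref{thm bbfs}(c), the sets $\pi(x_k)\subset\mathbb Z$ stay bounded as $k\to\pm\infty$. So there are $B$ and $N'$ such that each of the two events
\[\pi(x_{-k})\subset[-B,B]\text{ for all }k\ge N',\qquad\pi(x_k)\subset[-B,B]\text{ for all }k\ge N'\]
has positive probability.

Choose $r$ with $rp\ge2B+40\theta$, and choose $e$ such that $g_1\cdots g_e=\varphi^r$ has positive probability. Intersect this event with the first event above, and with the second event for the walk that starts at time $e$. The three are independent. So, with $N=N'+e$, the event
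\[\mathcal E:\quad\max\pi(x_{-k})\le B\quad\text{and}\quad\min\pi(x_k)\ge B+40\theta\quad\text{for all }k\ge N\]
has positive probability. By Birkhoff's theorem, almost surely the times $j$ at which the shifted sequence of increments lies in $\mathcal E$ have a positive density. For all large $m$ we can choose such a time $j\in[\epsilon m,2\epsilon m]$.

\smallskip
\emph{The axis at time $j$ is a gate.} Put $g=w_m$ and $\bY=x_j$, indexed by $Y_l=w_jA_l$. The projection of $x_0$ to $\bY$ is at most $B$, and that of $x_m$ is at least $B+40\theta$. By Theorem \ref{thm bbfs}(c), a geodesic from $x_0$ to $x_m$ passes within distance $2$ of $\bY$. Theorem \ref{thm walk} then gives
\[\dist(x_0,\bY)=Lj+o(m),\qquad\dist(\bY,x_m)=L(m-j)+o(m),\]
and $\dist(g^{-1}\bY,\bY)\ge\ell(g)=Lm+o(m)$.

A geodesic from $x_m=gx_0$ to $g\bY$ has length $Lj+o(m)$. So it stays at distance at least $L(m-2j)-o(m)$ from $\bY$. A geodesic from $x_0=g^{-1}x_m$ to $g^{-1}\bY$ has length $L(m-j)+o(m)$. So it stays at distance at least $Lj-o(m)$ from $\bY$. Both distances tend to infinity. By Theorem \ref{thm bbfs}(c),
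\[d_\bY(x_m,g\bY)\le13\theta,\qquad d_\bY(x_0,g^{-1}\bY)\le13\theta .\]
Thus $\bY$ is a gate of $g$, and Proposition \ref{prop gate}(3) applies with $\gamma=w_j$ and the fixed index $j_0=B+20\theta$. Finally,
\[\|w_m\|_E\le C\,|w_j^{-1}|_E^2\,\|w_j^{-1}w_mw_j\|_E\qquad\text{and}\qquad|w_j^{-1}|_E\le C^j .\]
This proves \eqref{eq goal}, and hence (2).

\smallskip
\emph{Positivity.} If no two members of $F$ cross, then $\|w_m\|$ is constant and $\Lambda=0$. Otherwise some component $E$ has at least two members. By \eqref{eq log} and Theorem \ref{thm bbfs}(a), for large $m$ we have
\[i(A_0,w_mA_0)\ge2^{\dist(x_0,x_m)-1}.\]
Since $A_0\in F$, it follows that $\Lambda\ge L\log2>0$.
\end{proof}

\section{Counting conjugacy classes in symplectic mapping class groups}

Here $F$ is connected, so $E=F$. We use Section \ref{step3} with $G$ equal to the full stabilizer of $\Omega$ in $\pi_0\Symp(W)$. A mapping class that fixes each member of $F$ commutes with $\Gamma$ in its action on spheres, by (iii). In particular it fixes every sphere of $\Gamma F$. The coset $g\cZ$ of $g\in\Gamma$ is determined by the spheres $gS$, $S\in F$.

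\subsection{Proof of Theorem \ref{thm count}(1)}
\emph{Producing elements with a gate.} Choose $r$ with $rp>120\theta$, and take $\sigma$ from Lemma \ref{lem nonelem}. Given $g\in\Gamma'$, choose $u\in\{g,\sigma g\}$ with $u\bA\ne\bA$. We have $d_\bA(u\bA,\varphi^ru\bA)\ge rp$ and $(\varphi^ru)^{-1}\bA=u^{-1}\bA$. By the triangle inequality, some $f\in\{u,\varphi^ru\}$ satisfies
\begin{equation}\label{eq strong}
d_\bA(f^{-1}\bA,f\bA)>60\theta .
\end{equation}
Moreover $|f|\le C|g|$, and $g\cZ$ is determined by $f\cZ$ up to four possibilities.

We obtain a set $\mathcal S\subset\Gamma'$ of at least $\frac14M(ce^H)$ elements, in distinct cosets of $\cZ$, that satisfy \eqref{eq strong} and $|f|\le e^H$. By Proposition \ref{prop gate}, Lemma \ref{lem upper} and \eqref{eq lee}, each of them has $0<\hfl(f)=\hcat(f)\le H$.

It remains to show that a given $f\in\mathcal S$ is equivalent to at most $CH^2$ elements $f'\in\mathcal S$. A greedy choice then gives the required family. Suppose that
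\[hf'z'h^{-1}=fz=:g,\qquad z,z'\in\cZ,\quad h\in\pi_0\Symp(W).\]

\emph{The conjugator lies in $G$.} Both $g$ and $f'z'$ satisfy \eqref{eq strong}, because $\cZ$ fixes every sphere of $\Gamma F$. By Proposition \ref{prop gate}(1), each of them moves every sphere of $\Omega$. Each of them fixes every other sphere, since it lies in $\Gamma$. Hence $h\Omega=\Omega$.

\emph{There are at most $CH$ choices for $h\bA$.} The axis $\bY=h\bA$ satisfies $d_\bY(g^{-1}\bY,g\bY)>60\theta$. Theorem \ref{thm bbfs}(d) applies to both sequences $(g^k\bA)$ and $(g^k\bY)$. In particular $g$ is loxodromic, and part (b) gives $d'_\bY(g^{-m}\bY,g^m\bY)>58\theta$ for all $m\ge1$. For large $m$, part (c) then gives
\[d'_\bY(g^{-m}\bA,g^m\bA)>36\theta .\]
So $\bY$ lies in the ordered set $\cY(g^{-m}\bA,g^m\bA)$. This set also contains the axes $g^k\bA$, $|k|<m$, in increasing order. Replace $h$ by $g^{-k}h$ for a suitable $k$. By part (b), we may then assume that
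\[\bY\in\{\bA\}\cup\cY(\bA,f\bA).\]
By \eqref{eq log} and \eqref{eq norms}, this set has at most $CH$ elements. It does not depend on $z$.

The element $z$ fixes $\bA$ and $f\bA$, so it fixes every vertex of the finite ordered set $\cY(\bA,f\bA)$. If $\bY\ne\bA$, it acts on $\bY$ by a translation that preserves $\pi_\bY(\bA)$, and this translation is trivial. In either case $z$ fixes every term of $\bY$. By Lemma \ref{lem window}(2), it fixes every sphere of $h\Gamma F$. Therefore
\begin{equation}\label{eq conj}
f'U=h^{-1}fhU\qquad\text{for all }U\in\Gamma F .
\end{equation}

\emph{Each $\bY$ gives at most $CH$ elements.} Fix $h_0\in G$ with $h_0\bA=\bY$. By Lemma \ref{lem overlap}, $h=h_0v\varphi^e$ for some $e\in\mathbb Z$ and some $v$ that fixes every sphere of $\Gamma F$. Then \eqref{eq conj} becomes
\[f'U=\varphi^{-e}h_0^{-1}fh_0\varphi^eU\qquad\text{for all }U\in\Gamma F .\]
So the coset $f'\cZ$ is determined by $\bY$ and $e$. Moreover
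\[\pi(f'\bA)=\pi(h_0^{-1}fh_0\bA)-ep .\]
On the other hand, Lemma \ref{lem chain}(4) and Lemma \ref{lem window}(3) give
\[|\pi(f'A_0)|\le q+\log_2\|f'\|\le CH .\]
So there are at most $CH$ possible values of $e$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm count}(2)}
Take crossing $S,T\in F$ and a large $N$ with $\tau_S^N,\tau_T^N\in\Gamma'$. Consider a non-trivial reduced word
\[u=\tau_{s_1}^{Nb_1}\cdots\tau_{s_l}^{Nb_l},\]
where $s_0,s_1,\dots,s_{l+1}$ now alternate between $S$ and $T$, and all $b_j\ne0$. As in Section \ref{step3}, the spheres
\[s_0,\quad s_1,\quad\tau_{s_1}^{Nb_1}s_2,\quad\dots,\quad us_{l+1}\]
form a chain. Hence $us_{l+1}$ crosses both $S$ and $T$, and $u\notin\cZ$.

It follows that distinct finite sequences $(b_j)$ of positive integers give words $\tau_S^{Nb_1}\tau_T^{Nb_2}\cdots$ in distinct cosets of $\cZ$. By \eqref{eq triangle} and \eqref{eq norms}, such a word $u$ satisfies $|u|\le\prod_j(Cb_j)$, for a constant $C\ge2$.

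Choose $B$ with $\sum_{b\le B}(Cb)^{-1}>1$. Define $\delta>1$ by $\sum_{b\le B}(Cb)^{-\delta}=1$. Let $\nu(R)$ count the sequences with $\prod_j(Cb_j)\le R$, including the empty one. Then $\nu(R)\ge1$ for $R\ge1$, and $\nu(R)\ge\sum_{b\le B}\nu(R/(Cb))$. By induction, $M(R)\ge\nu(R)\ge(CB)^{-\delta}R^\delta$. \qed

\begin{remark}\label{rmk upper}
There is a complementary upper bound for elements of $\Gamma$ that have a gate in $\Gamma\bA$. Such an element is conjugate in $\Gamma$ to an element $f$ satisfying the hypothesis of Proposition \ref{prop gate}(3) with $\gamma=1$ and $0\le j_0<p$. If its entropy is at most $H$, then $\|f\|\le Ce^H$. So the number of pairwise inequivalent elements of this kind with entropy at most $H$ is bounded by the number of cosets $g\cZ$ with $\|g\|\le Ce^H$.

Whenever $|g|\le C\|g\|$ holds on $\Gamma$, the upper and lower bounds are thus given by the same orbit count, up to the factor $H^2$ and a bounded change in $H$. We do not know whether this comparison holds for every configuration of spheres.
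\end{remark}

\begin{thebibliography}{BCJKL}
\bibitem[Abo]{Abo} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010).
\bibitem[BCJKL]{BCJKL} H. Bae, D. Choa, W. Jeong, D. Karabas, S. Lee, \emph{On categorical entropy from the viewpoint of symplectic topology}, 2025.
\bibitem[BCK]{BCK} H. Baik, I. Choi, D. M. Kim, \emph{Linear growth of translation lengths of random isometries on Gromov hyperbolic spaces and Teichm\"uller spaces}, J. Inst. Math. Jussieu 23 (2024).
\bibitem[BK]{BK} F. Barbacovi, K. Kikuta, \emph{Spherical twists, relations and the center of autoequivalence groups of K3 surfaces}, arXiv:2210.00228.
\bibitem[Beh]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).
\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
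\bibitem[BBFS]{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019); arXiv:1711.08722.
\bibitem[DH]{DH} F. Dahmani, C. Horbez, \emph{Spectral theorems for random walks on mapping class groups and $\mathrm{Out}(F_N)$}, Int. Math. Res. Not. (2018).
\bibitem[DHKK]{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. 621 (2014).
\bibitem[EM]{EM} A. Eskin, M. Mirzakhani, \emph{Counting closed geodesics in moduli space}, J. Mod. Dyn. 5 (2011).
\bibitem[Fat]{Fat} A. Fathi, \emph{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. 87 (1987).
\bibitem[GWX]{GWX} W. Gong, Z. W. Wang, J. Xue, \emph{Dynkin plumbing, Dehn twists and entropy production}, arXiv:2611.39272.
\bibitem[Kar]{Kar} A. Karlsson, \emph{Two extensions of Thurston's spectral theorem for surface diffeomorphisms}, Bull. Lond. Math. Soc. 46 (2014).
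\bibitem[Kea]{Kea} A. Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. 7 (2014).
\bibitem[KRW]{KRW} A. Keating, O. Randal-Williams, \emph{On the order of Dehn twists}, New York J. Math. 29 (2023).
\bibitem[KO]{KO} K. Kikuta, G. Ouchi, \emph{Hochschild entropy and categorical entropy}, arXiv:2012.13510.
\bibitem[KK]{KK} J. Kim, M. Kwon, \emph{Floer-theoretic entropy of exact symplectomorphisms}, arXiv:2608.21780.
\bibitem[Lee]{Lee} S. Lee, \emph{Categorical and Floer-theoretic entropies: comparison and counting conjugacy classes in symplectic mapping class groups}, arXiv:2611.04161.
\bibitem[Mah]{Mah} J. Maher, \emph{Random walks on the mapping class group}, Duke Math. J. 156 (2011).
\bibitem[MT]{MT} J. Maher, G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).
\bibitem[MW]{MW} C. Y. Mak, W. Wu, \emph{Dehn twist exact sequences through Lagrangian cobordism}, Compos. Math. 154 (2018).
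\bibitem[MM]{MM} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem[Riv]{Riv} I. Rivin, \emph{Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms}, Duke Math. J. 142 (2008).
\bibitem[Se03]{Se03} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003).
\bibitem[Se08]{Se08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\bibitem[Se14]{Se14} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II}, arXiv:1404.1352.
\bibitem[Sm12]{Sm12} I. Smith, \emph{Floer cohomology and pencils of quadrics}, Invent. Math. 189 (2012).
\bibitem[Sm18]{Sm18} I. Smith, \emph{Stability conditions in symplectic topology}, Proc. ICM 2018; arXiv:1711.04263.
\end{thebibliography}

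\end{document}
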